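\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{q}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Q{\mathbb Q}
\def\Qb{\overline{\mathbb Q}}
\def\Zp{{\mathbb Z_p}}
\def\Qp{{\mathbb Q_p}}
\def\G{\Gamma}
\def\E{\mathcal E}
\def\Gr{\mathbf G}
\def\Sym{\mathfrak S_3}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\fin}{\begin{flushright}$\square$\end{flushright}}

\begin{document}

\title{On the $\mathbb Z_p$-rank in incomplete $p$-ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
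\maketitle

\begin{abstract}
Let $S$ be a set of $p$-adic places of a number field. Counting units on the tori attached to the field gives a lower bound for the number of
independent $\Zp$-extensions unramified outside $S$. When $S$ contains all the $p$-adic places, equality is Leopoldt's conjecture. We show
unconditionally that for general $S$ equality fails, for every $p$, and by an amount proportional to the degree.

Assuming the algebraic independence of $p$-adic logarithms, we bound the error in terms of multiplicities of Artin representations. We then
determine the rank of the $S$-ramified Iwasawa module over the compositum of all $\Zp$-extensions, and over every non-commutative uniform $p$-adic
Lie extension with finite ramification.
\end{abstract}
\vspace{0.5cm}

\noindent{\footnotesize AMS Classification 2020: 11R23, 11R27, 11R37}

\newpage
\tableofcontents

\section{Introduction}

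Fix a prime $p$, a number field $K$ of signature $(r_1,r_2)$, and a subset $S$ of the set $S_p$ of its $p$-adic places. Put
$\delta_S=\sum_{v\in S}[K_v:\Qp]$. For an algebraic extension $L/K$, let $X_S(L)$ be the Galois group of the maximal abelian pro-$p$-extension of $L$
which is unramified at the finite places not above $S$. If $L/K$ is finite, put $\rho_S(L)=\rk_\Zp X_S(L)$. This is the number of independent
$S$-ramified $\Zp$-extensions of $L$.

For $S=S_p$, Leopoldt's conjecture gives the value $\rho_S(K)=r_2+1$. For general $S$, class field theory gives
$\rho_S(K)\ge\delta_S-(r_1+r_2-1)$, but the same count made in a subfield, or in the minus part of a CM subfield, may give more. All such counts are
instances of a single one. Let $\Sigma$ be the set of embeddings of $K$ in $\Qb\subset\mathbb C_p$, and $\Sigma_S$ the set of those which induce a
place of $S$. A Galois submodule $U$ of $\Q[\Sigma]$ is the rational character space of a quotient of the torus $\mathrm{Res}_{K/\Q}\mathbb G_m$.
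If $r(U)$ is the rank of the unit group of this quotient, then
$$\rho_S(K)\ \ge\ t_S(K):=\max_U\ \bigl(\dim (U\cap\Q[\Sigma_S])-r(U)\bigr).$$
We call $t_S(K)$ the toric bound. It depends only on the Galois set $\Sigma$, on complex conjugation and on $\Sigma_S$. For $S=S_p$ it equals $r_2+1$.

\begin{q}\label{q1} What is the value of $\rho_S(K)$? Is it always $t_S(K)$? \end{q}

In a tower, the statement corresponding to $S=S_p$ is the weak Leopoldt conjecture. One is thus led to a second problem.

\begin{q}\label{q2} Let $L/K$ be a $p$-adic Lie extension with Iwasawa algebra $\Lambda$, for instance the compositum $\widetilde K$ of all
$\Zp$-extensions of $K$. What is the $\Lambda$-rank of $X_S(L)$? \end{q}

The problem of finding $\rho_S(K)$ is studied in \cite{Ma}, \cite{G1} III.3 and \cite{Ne}; see \cite{G2} for its history, and \cite{Ya} for recent
uses of these modules. The work of Jaulent \cite{Ja} and Roy \cite{Ro} shows that, if $p$-adic logarithms are algebraically independent, such ranks
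are those of certain matrices of linear forms in indeterminates. It remains to say what the ranks of these matrices are. The equality $\rho_S=t_S$
is the analogue, for a subset of the $p$-adic places, of the formula considered by Poonen \cite{Po} for $p$-adic closures of groups of rational
points. It holds in the classical cases:

\begin{prop}\label{known1} (cf.\ \cite{Ma}, \cite{Ne}) Assume Leopoldt's conjecture for $K$. If $K$ is totally real and $S\ne S_p$, then
$\rho_S(K)=0$. If $K$ is a CM field, then $\rho_S(K)$ equals $\frac12\delta_{S\cap\bar S}+1$ if $S\cup\bar S=S_p$, and $\frac12\delta_{S\cap\bar S}$
otherwise. In each case $\rho_S(K)=t_S(K)$. \end{prop}

\begin{prop}\label{known2} (\cite{Gre}, \cite{HT} th.\ 1.2.2) The module $X_{S_p}(\widetilde K)$ has $\Lambda$-rank $r_2$. If $K$ is a CM field, $p$
is odd and $S$ is a $p$-adic CM type, then $X_S(\widetilde K)$ is $\Lambda$-torsion. \end{prop}

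Our first result is that the formula $\rho_S=t_S$ is false. There are $\Zp$-extensions whose existence no subfield and no torus accounts for.

\begin{thm}\label{A} Let $p$ be any prime.

$(i)$ There are a totally imaginary Galois extension $K/\Q$ of degree $12$ in which $p$ splits completely, and a set $S$ of six $p$-adic places,
such that the layers $K_n$ of the cyclotomic $\Zp$-extension $K_\infty/K$ satisfy
$$t_S(K_n)=1,\qquad p^n\le\rho_S(K_n)\le p^n+1\qquad(n\ge0).$$
The module $X_S(K_\infty)$ has $\Lambda$-rank $1$.

$(ii)$ For every power $m$ of $2$ there are a number field $K'$ of degree $12m$ and a set $S'$ of $p$-adic places of $K'$ with $t_{S'}(K')=0$ and
$\rho_{S'}(K')\ge m-1$.
\end{thm}

This theorem is unconditional. For the results in the opposite direction we use the following hypothesis.\vspace{0.2cm}

\noindent $(AI)$ \emph{The $p$-adic logarithms of multiplicatively independent algebraic units are algebraically independent over $\Q$.}\vspace{0.2cm}

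\noindent It is a special case of the weak $p$-adic Schanuel conjecture, a proof of which has been announced by OpenAI (see \cite{Sh}, \S3). We have
not examined that proof, and we keep $(AI)$ as an explicit hypothesis.

\begin{thm}\label{B} Assume $(AI)$. Then
$$t_S(K)\le\rho_S(K)\le t_S(K)+\sum_\pi\lfloor m_\pi^2/4\rfloor,$$
where $\pi$ runs over the irreducible constituents of $\Qb[\Sigma]$ on which complex conjugation is not a scalar, and $m_\pi$ is the multiplicity of
$\pi$. In particular $\rho_S(K)=t_S(K)$ for all $S$ if these multiplicities equal $1$.
\end{thm}

If $L/K$ is a $\mathbb Z_p^d$-extension, there is a smallest subfield $F\subset K$ such that $L$ is the compositum of $K$ with a
$\mathbb Z_p^d$-extension of $F$ (cf.\ \ref{fdef}). We call it the field of definition of $L$.

\begin{thm}\label{C} Assume $(AI)$. Let $L/K$ be a Galois extension, ramified at finitely many places, whose group $\G$ is an infinite uniform
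pro-$p$-group. Let $L_n$ be the fixed field of $\G^{p^n}$.

\noindent 1. If $\G$ is not commutative, then $\rk_\Lambda X_S(L)=\lim_n t_S(L_n)/[L_n:K]$.

\noindent 2. One has
$$\rk_\Lambda X_S(L)=\max(0,\ \delta_S-r_1-r_2)$$
in each of the following cases:

$(i)$ $\G$ is not commutative, and $L$ contains a Galois extension of $\Q$ in whose group complex conjugation has infinitely many conjugates;

$(ii)$ $\G$ is commutative, and no real place of the field of definition of $L$ becomes complex in $K$;

$(iii)$ $L=\widetilde K$, for arbitrary $K$ and $S$.
\end{thm}

The proofs rest on a simple description of the space of all $\Zp$-extensions. It is obtained by choosing one subspace $Z(\pi)$ in each irreducible
Artin representation $\pi$, and using this \emph{same} subspace in every copy of $\pi$. We then proceed as follows.

\noindent - For Theorem \ref{A} we choose $S$ so that the ramification conditions identify two isotypic components, each a space of $2\times2$
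matrices, by a transposition. The units then prescribe the column space and the row space of one matrix. This problem always has a non-zero solution,
although it consists of four equations in four unknowns.

\noindent - Under $(AI)$ the subspaces $Z(\pi)$ are in generic position. A dimension count shows that the excess over the toric bound is at most the
dimension of a variety of subrepresentations. This gives Theorem \ref{B}.

\noindent - In a tower, the excess contributed by one irreducible representation of $\G$ is bounded independently of the layer. It is negligible when
$\G$ is not commutative. When $\G$ is commutative it need not be, and we use instead a lemma on minors proved in the appendix.\vspace{0.2cm}

Several ingredients are borrowed. The formulation of $(AI)$ as a statement of generic position follows Calegari and Mazur \cite{CM}. It is well known
that a matrix of linear forms can have smaller rank than its zero blocks predict, the basic example being the alternating $3\times3$ matrix
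(\cite{Lo}, \cite{FR}). The point of Theorem \ref{A} is that this happens for the full unit group of a number field and a set of places. The case of
equality in Theorem \ref{B} is close to the theorem of \cite{Lo} on spaces spanned by matrices of rank one. The lemma of the appendix adapts an
argument of Arsovski \cite{Ar}.

We do not obtain a closed formula for $\rho_S(K)$ for every $K$, nor for the Iwasawa rank in the commutative towers excluded by \ref{C} 2.$(ii)$.
Theorem \ref{A} shows that in both situations such a formula cannot be the toric one.

\section{Preliminaries}

We first express $\rho_S$ and $t_S$ in terms of Artin representations, and then relate the finite layers of a tower to its Iwasawa module. Nothing in
this section or the next uses $(AI)$.

\subsection{Artin representations, logarithms of units}

Write $C=\mathbb C_p$ and $G=\Gal(\Qb/\Q)$, and fix a complex conjugation $c\in G$. For a number field $M\subset\Qb$, put $G_M=\Gal(\Qb/M)$. A
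\emph{representation} is a finite dimensional $C$-vector space on which $G$ acts through a finite quotient. A \emph{pair} $(V,Y)$ consists of a
representation $V$ and a subspace $Y\subset V$, which need not be stable under $G$. The pair is \emph{algebraic} if it is obtained by extension of
scalars from a pair over $\Qb$.

The basic example is the algebraic pair
$$V_K=C[\Sigma],\qquad Y_{K,S}=C[\Sigma_S].$$
Here $G$ acts on $\Sigma$ by composition, and $\dim Y_{K,S}=\delta_S$. If $M/K$ is finite, $Y_{M,S}$ refers to the places of $M$ above $S$.

Let $\E=\overline{\mathbb Z}^\times\otimes C$, where $\overline{\mathbb Z}^\times$ is the group of all algebraic units. The $p$-adic logarithm extends
to a $C$-linear form $\log:\E\to C$.

\begin{defn} For a pair $(V,Y)$ we put $r(V)=\dim\Hom_G(V,\E)$ and
$$Z(V)=\{x\in V:\ \log f(x)=0\ \hbox{ for all }f\in\Hom_G(V,\E)\},$$
$$\rho(V,Y)=\dim\bigl(Y\cap Z(V)\bigr).$$
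\end{defn}

\begin{lem}\label{basic} $ $

$(i)$ $r(V)=\dim V^c-\dim V^G$.

$(ii)$ $Z(V)$ has codimension at most $r(V)$ in $V$, and $Z(V\oplus V')=Z(V)\oplus Z(V')$. In particular $Z(U)=U\cap Z(V)$ for every
subrepresentation $U\subset V$.

$(iii)$ $\rho_S(K)=\rho(V_K,Y_{K,S})$.

$(iv)$ If $\pi$ is irreducible and $r(\pi)=1$, then $Z(\pi)$ is a hyperplane of $\pi$.
\end{lem}
\pf $(i)$ For $N/\Q$ finite Galois, the Dirichlet--Herbrand theorem says that $(\mathcal O_N^\times\otimes C)\oplus C$ is the permutation
representation on $\Gal(N/\Q)/\langle c\rangle$. Apply Frobenius reciprocity.

$(ii)$ This follows from the definition and from semisimplicity.

$(iii)$ We have $\Hom_G(V_K,\E)=\mathcal O_K^\times\otimes C$, a unit $u$ corresponding to $\sigma\mapsto\sigma u$. Hence $Y_{K,S}\cap Z(V_K)$ is the
space of sums $\sum_{\sigma\in\Sigma_S}\lambda_\sigma\sigma$ such that $\sum\lambda_\sigma\log\sigma u=0$ for all $u\in\mathcal O_K^\times$. By class
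field theory, $X_S(K)\otimes\Qp$ is the quotient of $\prod_{v\in S}K_v$ by the span of the logarithms of the units. The elements of $\Sigma_S$ form a
basis of $\Hom_\Qp(\prod_{v\in S}K_v,C)$. So the space above is $\Hom_\Zp(X_S(K),C)$.

$(iv)$ Choose a model $\pi_0$ of $\pi$ over $\Qb$ and a $G$-embedding $f:\pi_0\to\overline{\mathbb Z}^\times\otimes\Qb$. By Brumer's theorem \cite{Br},
the logarithms of multiplicatively independent units are linearly independent over $\Qb$. Thus $\log\circ f\ne0$.
\fin

\subsection{The toric bound}

\begin{defn} Let $(V,Y)$ be a pair. For a subrepresentation $U\subset V$, put $e(U)=\dim(Y\cap U)-r(U)$. Put $t(V,Y)=\max_U e(U)$. \end{defn}

\begin{lem}\label{toric} $ $

$(i)$ $0\le t(V,Y)\le\rho(V,Y)$.

$(ii)$ Both $t$ and $\rho$ are additive on direct sums of pairs.

$(iii)$ There is a smallest $U_0$ with $e(U_0)=t(V,Y)$. Moreover $t(V_K,Y_{K,S})=t_S(K)$.

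$(iv)$ Suppose that $p$ splits completely in $K$ and that $t_S(K)>0$. Then there is $v\in S$ such that $S'=S\setminus\{v\}$ satisfies
$t_{S'}(K)=t_S(K)-1$ and $\rho_{S'}(K)\ge\rho_S(K)-1$.
\end{lem}
\pf $(i)$ We have $e(0)=0$, and $\dim(Y\cap Z(U))\ge e(U)$ by \ref{basic} $(ii)$.

$(ii)$ For $\rho$, use \ref{basic} $(ii)$. Let $(V,Y)=(V_1,Y_1)\oplus(V_2,Y_2)$. Then $e(U_1\oplus U_2)=e(U_1)+e(U_2)$ for $U_i\subset V_i$.
Conversely, given $U\subset V$, let $U_1=U\cap V_1$ and let $U_2$ be the projection of $U$ to $V_2$. Then $r(U)=r(U_1)+r(U_2)$, and the sequence
$0\to Y_1\cap U_1\to Y\cap U\to Y_2\cap U_2$ is exact. Hence $e(U)\le e(U_1)+e(U_2)$.

$(iii)$ Since $r$ is additive, $e(U+U')+e(U\cap U')\ge e(U)+e(U')$. So the subrepresentations at which $e$ is maximal are closed under intersection,
and $U_0$ exists. For $(V_K,Y_{K,S})$, uniqueness shows that $U_0$ is stable under all field automorphisms of $C$, acting on coefficients. Therefore
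$U_0$ is defined over $\Q$.

$(iv)$ Here places and embeddings correspond bijectively. As $e(U_0)>0$, there is a non-zero $y\in Y_{K,S}\cap U_0$. Take $v$ in the support of $y$,
and replace $Y_{K,S}$ by its hyperplane $Y_{K,S'}$. If $e(U)$ was maximal, then $y\in U$ and $e(U)$ drops by one. Otherwise $e(U)$ was already at most
$t_S(K)-1$. The assertion on $\rho$ is clear.
\fin

For a number field $M$, choose a finite Galois extension $N/\Q$ containing it, and let $\mathcal C$ be the conjugacy class of $c$ in $\Gal(N/\Q)$. Let
$\beta(M)$ be the proportion of pairs $(c',c'')\in\mathcal C^2$ such that $c'$ and $c''$ agree on $M$. It does not depend on $N$, it is the same for
conjugate fields, and it does not increase when $M$ grows. If $M=N$, then $\beta(M)=1/|\mathcal C|$.

\begin{lem}\label{trace} Let $D=[K:\Q]$, let $U\subset V_K$ be a subrepresentation and let $T\subset\Sigma$.

$(i)$ $\dim(U\cap C[T])\le\frac{|T|}{D}\dim U$.

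$(ii)$ If the translates $gT$, $g\in G$, separate the points of $\Sigma$, the inequality is strict unless $U=0$ or $U=V_K$.

$(iii)$ $|\tr(c\,|\,U)|\le D\sqrt{\beta(K)}$.
\end{lem}
\pf The statements are algebraic, so we may identify $C$ with the field of complex numbers. Give $V_K$ the hermitian product for which $\Sigma$ is
orthonormal. Let $P_U$ and $P_T$ be the orthogonal projectors onto $U$ and $C[T]$.

$(i)$ The projector $P_U$ commutes with $G$, which is transitive on $\Sigma$. So its diagonal entries all equal $\dim U/D$, and
$\tr(P_TP_UP_T)=|T|\dim U/D$. The operator $P_TP_UP_T$ is positive semidefinite, and it is the identity on $U\cap C[T]$. The inequality follows.

$(ii)$ If equality holds, $P_U$ vanishes on the orthogonal complement of $U\cap C[T]$ in $C[T]$. Then $P_U$ preserves $C[T]$, so it commutes with
$P_T$, and hence with every $P_{gT}$. These generate the algebra of diagonal matrices. Thus $P_U$ is diagonal, and therefore scalar.

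$(iii)$ Let $z$ be the average of the conjugates of $c$, acting on $V_K$. It is self-adjoint, it preserves $U$, and $\tr(z\,|\,U)=\tr(c\,|\,U)$. The
trace of $c'c''$ on $V_K$ is the number of $\sigma\in\Sigma$ with $c'\sigma=c''\sigma$, so $\tr(z^2)=D\beta(K)$. By the Cauchy--Schwarz inequality,
$\tr(z\,|\,U)^2\le\dim U\cdot D\beta(K)$.
\fin

\begin{cor}\label{diffuse} With $D=[K:\Q]$, one has $r_1\le D\sqrt{\beta(K)}$ and
$$\bigl|\,t_S(K)-\max(0,\delta_S-D/2)\,\bigr|\le1+\tfrac12D\sqrt{\beta(K)}.$$
\end{cor}
\pf The first inequality is \ref{trace} $(iii)$ for $U=V_K$. For the second, write
$$e(U)=\bigl(\dim(Y_{K,S}\cap U)-\tfrac12\dim U\bigr)-\tfrac12\tr(c\,|\,U)+\dim U^G.$$
By \ref{trace} $(i)$, the first term is largest at $U=0$ or $U=V_K$. The second is bounded by \ref{trace} $(iii)$, and $\dim U^G\le1$.
\fin

\subsection{Limits}

By a \emph{tower} we mean a Galois extension $L/K$, ramified at finitely many places, whose group $\G$ is a uniform pro-$p$-group of dimension
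$d\ge1$. Every infinite $p$-adic Lie extension with finite ramification is a tower over some finite subextension. We put $\Lambda=\Zp[[\G]]$,
$\G_n=\G^{p^n}$ and $L_n=L^{\G_n}$.

We shall use Harris's formula (\cite{Ha}; see also \cite{BLLS}): for a finitely generated $\Lambda$-module $X$,
$$\rk_\Zp X_{\G_n}=p^{dn}\rk_\Lambda X+O(p^{(d-1)n}).$$
The following standard argument shows that the defect of codescent does not affect the leading term.

\begin{prop}\label{limit} For every tower $L/K$, the $\Lambda$-module $X_S(L)$ is finitely generated, and
$$\rk_\Lambda X_S(L)=\lim_n\frac{\rho_S(L_n)}{[L_n:K]}.$$
\end{prop}
\pf Write $X=X_S(L)=\Gal(\Omega/L)$, and let $A_n$ be the abelianization of $\Gal(\Omega/L_n)$. There is an exact sequence
$$H_2(\G_n,\Zp)\longrightarrow X_{\G_n}\longrightarrow A_n\longrightarrow\G_n^{ab}\longrightarrow0.$$
Since $\G_n$ is uniform, the two outer terms need at most $d^2$ generators. The $\Zp$-module $A_n$ is finitely generated, because $\Omega/L_n$ is
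ramified at finitely many places. So $X$ is finitely generated by Nakayama's lemma, and $\rk_\Zp X_{\G_n}=\rk_\Zp A_n+O(1)$.

Now $X_S(L_n)$ is the quotient of $A_n$ by the inertia groups of the finite places of $L_n$ not above $S$. The inertia group of such a place in
$\Gal(\Omega/L_n)$ injects into $\G$. It therefore needs at most $d$ generators, and it is trivial unless the place lies above a place $v$ of $K$
ramified in $L$. There are finitely many such $v$. Each has infinite inertia group in $\G$, since $\G$ is torsion free, so $L_n$ has $o([L_n:K])$
places above it. Hence $\rk_\Zp A_n=\rho_S(L_n)+o([L_n:K])$, and Harris's formula concludes the proof.
\fin

\section{Failure of the toric formula}

\subsection{A transposition in the group algebra of $\Sym$}

Let $g\in\Sym$ have order $3$, let $h\in\Sym$ have order $2$, and let $\omega\in C$ be a primitive cube root of unity. The irreducible
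representations of $\Sym$ are $\mathbf 1$, $\sgn$ and $\pi$, where
$$\pi(g)=\begin{pmatrix}\omega&0\\0&\omega^2\end{pmatrix},\qquad\pi(h)=J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
We extend them linearly to $A=C[\Sym]$. Define $s:\Sym\to\{\pm1\}$ by $s(g)=s(g^2)=-1$, and $s(x)=1$ for the four other elements. For
$a=\sum a_xx\in A$, put $a^s=\sum s(x)a_xx$.

\begin{lem}\label{transp} Let $B=\{a\in A:\ \mathbf 1(a)=\mathbf 1(a^s)=0\}$.

$(i)$ The map $\pi:B\to M_2(C)$ is bijective, and $\pi(a^s)=J\,{}^t\pi(a)\,J$ for $a\in B$.

$(ii)$ Let $\ell,\ell'$ be any two lines in $C^2$. The elements $a\in B$ such that the image of $\pi(a)$ lies in $\ell$ and the image of $\pi(a^s)$
lies in $\ell'$ form a space of dimension exactly $1$.
\end{lem}
\pf $(i)$ Write $a=u(g)+w(g)h$, where $u=u_0+u_1X+u_2X^2$ and $w$ are polynomials of degree at most $2$. Then
$a^s=u_0-u_1g-u_2g^2+w(g)h$. So $a\in B$ if and only if $u_2=-u_1$ and $w(1)=-u_0$. Put $y=(\omega-\omega^2)u_1$. The four numbers $u_0$, $y$,
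$w(\omega)$, $w(\omega^2)$ are coordinates on $B$, and
$$\pi(a)=\begin{pmatrix}u_0+y&w(\omega)\\w(\omega^2)&u_0-y\end{pmatrix},\qquad
\pi(a^s)=\begin{pmatrix}u_0-y&w(\omega)\\w(\omega^2)&u_0+y\end{pmatrix}.$$
Both assertions follow.

$(ii)$ By $(i)$, the conditions say that the columns of $\pi(a)$ lie in $\ell$ and its rows lie in $J\ell'$. These matrices form the line
$\ell\otimes J\ell'$.
\fin

\subsection{The fields}

Let $M/\Q$ be a totally imaginary Galois extension with group $\Sym$, and let $k$ be a real quadratic field, with $p$ split completely in both. They
exist for every $p$. For $M$, take the splitting field of a monic rational cubic which is close to $X^3-X$ at $p$, to $X^3+X$ at infinity, and to an
Eisenstein polynomial at another prime. For $k$, take $\Q(\sqrt q)$ with $q$ a prime congruent to $1$ modulo $8p$.

The quadratic subfield of $M$ is imaginary. So $K=Mk$ has group $\Sym\times\{\pm1\}$, and the image of $c$ is $(c_0,1)$ with $c_0$ of order $2$. We
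identify this group with $\Sigma$, on which $G$ acts by left translation. As $p$ splits completely in $K$, there is a set $S$ of six places with
$$\Sigma_S=T:=\{(x,s(x)):\ x\in\Sym\}.$$

\begin{thm}\label{example} Let $R$ be a real abelian number field which does not contain $k$. Then
$$t_S(KR)=1,\qquad[R:\Q]\le\rho_S(KR)\le[R:\Q]+1.$$
\end{thm}
\pf The only real abelian subfields of $K$ are $\Q$ and $k$, so $K\cap R=\Q$. Hence $V_{KR}=V_K\otimes V_R$ and $Y_{KR,S}=C[T]\otimes V_R$. The pair
$(V_{KR},Y_{KR,S})$ is thus the direct sum of the pairs
$$(V_\psi,Y_\psi)=(V_K\otimes\psi,\ C[T]\otimes\psi),$$
where $\psi$ runs over the characters of $\Gal(R/\Q)$. All these characters are even. By \ref{toric} $(ii)$, it is enough to prove:

$(a)$ $\rho(V_\psi,Y_\psi)=1$ for $\psi\ne1$, and $\rho(V_1,Y_1)\in\{1,2\}$;

$(b)$ $t(V_\psi,Y_\psi)=0$ for $\psi\ne1$, and $t(V_1,Y_1)=1$.\vspace{0.1cm}

We begin with $(a)$. Let $\epsilon$ be the character of $k$. The map $(x,\eta)\mapsto(x,\eta x)$ gives an isomorphism
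$$V_\psi\simeq(A\otimes\psi)\oplus(A\otimes\epsilon\psi),$$
under which $Y_\psi$ becomes $\{(a,a^s):a\in A\}$.

Let $\phi$ be an even character of $G$. The map $a\mapsto(\mathbf 1(a),\sgn(a),\pi(a))$ identifies $A\otimes\phi$ with the sum of $\phi$, of
$\sgn\cdot\,\phi$, and of two copies of $\pi\otimes\phi$, namely the two columns of $\pi(a)$. We compute $Z$ on each summand by \ref{basic} $(i)$ and
$(iv)$.

\noindent - The character $\sgn\cdot\,\phi$ is odd. So $r=0$, and $Z$ is the whole line.

\noindent - The representation $\pi\otimes\phi$ has $r=1$. So $Z$ is a line $\ell_\phi\subset C^2$.

\noindent - If $\phi\ne1$, then $r(\phi)=1$ and $Z(\phi)=0$. If $\phi=1$, then $r(\phi)=0$ and $Z(\phi)=\phi$.

\noindent For $\phi\ne1$ we obtain
$$Z(A\otimes\phi)=\{a\in A:\ \mathbf 1(a)=0,\ \mathrm{im}\,\pi(a)\subset\ell_\phi\}.$$
For $\phi=1$ the condition $\mathbf 1(a)=0$ is omitted.

We always have $\epsilon\psi\ne1$, since $k\not\subset R$. So for $\psi\ne1$ the space $Y_\psi\cap Z(V_\psi)$ is that of \ref{transp} $(ii)$, with
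$\ell=\ell_\psi$ and $\ell'=\ell_{\epsilon\psi}$. For $\psi=1$ one linear condition is dropped. This proves $(a)$.\vspace{0.1cm}

For $(b)$, we first check that the left translates of $T$ separate points. Two points $\sigma,\sigma'$ are not separated if and only if
$T\sigma^{-1}=T\sigma'^{-1}$. Suppose therefore that $T\cdot(y,\eta)=T$, that is, $s(xy)=\eta s(x)$ for all $x\in\Sym$. Summing over $x$ gives
$\eta=1$, because $\sum_x s(x)=2$. Taking $x=g$ shows that $y$ is a power of $g$. Taking $x=1$ then shows that $y=1$.

We claim that every subrepresentation $U\subset V_K$ satisfies
\begin{equation}\label{semistable}\dim(U\cap C[T])\le\dim U^c.\end{equation}
For $U=0$ and $U=V_K$ this is an equality. Otherwise \ref{trace} $(ii)$ gives $2\dim(U\cap C[T])\le\dim U-1$. The only constituents of $V_K$ on which
$c$ has negative trace are the two odd characters, each of multiplicity one. So $2\dim U^c=\dim U+\tr(c\,|\,U)\ge\dim U-2$. Hence
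$2\dim(U\cap C[T])\le2\dim U^c+1$, which proves (\ref{semistable}).

The subrepresentations of $V_\psi$ are the $U\otimes\psi$. If $\psi\ne1$, then $\psi$ does not factor through $\Gal(K/\Q)$. So
$(U\otimes\psi)^G=0$ and $r(U\otimes\psi)=\dim U^c$, and (\ref{semistable}) gives $e(U\otimes\psi)\le0$. If $\psi=1$, it gives
$e(U)\le\dim U^G\le1$, with equality for $U=V_K$. This proves $(b)$.
\fin

\noindent Proof of \ref{A}: $(i)$ Take for $R$ the $n$-th layer of the cyclotomic $\Zp$-extension of $\Q$. It does not contain $k$, since it is
totally ramified at $p$, and $KR=K_n$. Apply \ref{example}, and then \ref{limit}.

$(ii)$ Take $R$ of degree $m$, generated by square roots of primes which are congruent to $1$ modulo $8p$ and unramified in $k$. Then $k\not\subset R$,
and $p$ splits completely in $K'=KR$. Apply \ref{example}, and remove one place by \ref{toric} $(iv)$.
\fin

\section{The excess over the toric bound}

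\textbf{In this section and the next, we assume $(AI)$.}

\subsection{Generic position}

Write a representation as $V=\bigoplus_\pi\pi\otimes M_\pi$, with the $\pi$ irreducible and distinct, and put $m_\pi=\dim M_\pi$. Let $\Gr$ be the
product over $\pi$ of the Grassmannians of subspaces of codimension $r(\pi)$ in $\pi$. For a point $z=(Z_\pi)$ of $\Gr$, put
$Z_z=\bigoplus Z_\pi\otimes M_\pi\subset V$.

\begin{prop}\label{generic} (cf.\ \cite{Ja}, \cite{Ro}, \cite{CM}) The family $(Z(\pi))_\pi$ is a point of $\Gr$. For every algebraic pair $(V,Y)$,
$$\rho(V,Y)=\min_{z\in\Gr}\dim(Y\cap Z_z).$$
\end{prop}
\pf Carry out the decomposition of $V$ over $\Qb$. For each $\pi$, choose over $\Qb$ a basis $(x_j)$ of $\pi$ and a basis $(f_i)$ of
$\Hom_G(\pi,\overline{\mathbb Z}^\times\otimes\Qb)$. The evaluation map $\bigoplus_\pi\pi\otimes\Hom_G(\pi,\E)\to\E$ is injective. So the elements
$f_i(x_j)$, taken for all $\pi,i,j$ together, are linearly independent in $\overline{\mathbb Z}^\times\otimes\Qb$. Their logarithms are therefore
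independent $\Qb$-linear forms in logarithms of multiplicatively independent units. By $(AI)$ they are algebraically independent over $\Qb$.

The space $Z(\pi)$ is the kernel of the matrix $(\log f_i(x_j))$, which has size $r(\pi)\times\dim\pi$ with $r(\pi)\le\dim\pi$. This matrix has full
rank, which proves the first assertion. Next, $Y\cap Z(V)$ is the kernel of the map $Y\to\bigoplus C^{r(\pi)}\otimes M_\pi$ induced by these
matrices. The minors of this map are polynomials over $\Qb$ in their entries. Hence its rank cannot increase if the matrices are replaced by any others
of the same size. Every point of $\Gr$ is the family of kernels of such matrices.
\fin

Taking $Y=V=V_K$ recovers the fact that $(AI)$ implies Leopoldt's conjecture.

\subsection{The upper bound}

Call $\pi$ \emph{mixed} if $0<r(\pi)<\dim\pi$. By \ref{basic} $(i)$, this means that $c$ is not a scalar on $\pi$. If a subrepresentation
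$U\subset V$ contains $\pi$ with multiplicity $k_\pi$, put
$$\mu(U)=\sum_{\pi\ \mathrm{mixed}}k_\pi(m_\pi-k_\pi).$$

\begin{thm}\label{upper} For every algebraic pair $(V,Y)$,
$$\max_U\,e(U)\ \le\ \rho(V,Y)\ \le\ \max_U\,\bigl(e(U)+\mu(U)\bigr).$$
\end{thm}
\pf The first inequality is \ref{toric} $(i)$. Consider the closed subvariety
$$I=\{(z,y)\in\Gr\times Y:\ y\in Z_z\}.$$
By \ref{generic}, every fibre of $I\to\Gr$ is a vector space of dimension at least $\rho(V,Y)$. Hence
\begin{equation}\label{dimI}\dim I\ge\dim\Gr+\rho(V,Y).\end{equation}

We now use the projection to $Y$. The component of $y\in Y$ in $\pi\otimes M_\pi$ is a tensor of some rank $k_\pi$. It lies in
$A_\pi(y)\otimes M_\pi(y)$ for unique subspaces $A_\pi(y)\subset\pi$ and $M_\pi(y)\subset M_\pi$ of dimension $k_\pi$. The condition $y\in Z_z$ means
that $A_\pi(y)\subset Z_\pi$ for all $\pi$.

Partition $Y$ into finitely many locally closed subsets $Y_{\mathbf k}$, according to $\mathbf k=(k_\pi)$. The fibres of $I$ over $Y_{\mathbf k}$ are
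empty unless $k_\pi\le\dim\pi-r(\pi)$ for all $\pi$. Assume that these inequalities hold. Then $k_\pi=0$ whenever $r(\pi)=\dim\pi$. Each fibre is a
product of Grassmannians, whose codimension in $\Gr$ is
$$r_{\mathbf k}=\sum_{\pi\ \mathrm{mixed}}k_\pi r(\pi).$$
For $y\in Y_{\mathbf k}$, the subrepresentation
$$U(y)=\bigoplus_{r(\pi)=0}\pi\otimes M_\pi\ \oplus\bigoplus_{\pi\ \mathrm{mixed}}\pi\otimes M_\pi(y)$$
contains $y$ and satisfies $r(U(y))=r_{\mathbf k}$. The map $y\mapsto(M_\pi(y))_{\pi\ \mathrm{mixed}}$ is a morphism from $Y_{\mathbf k}$ to a
product of Grassmannians of dimension $\mu(U(y))$. Its fibre through $y$ is contained in $Y\cap U(y)$. Consequently the part of $I$ above
$Y_{\mathbf k}$ has dimension at most
$$\max_{y\in Y_{\mathbf k}}\Bigl(\mu(U(y))+\dim\bigl(Y\cap U(y)\bigr)\Bigr)+\dim\Gr-r_{\mathbf k}.$$
This is at most $\dim\Gr+\max_U(e(U)+\mu(U))$. Comparison with (\ref{dimI}) gives the result.
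\fin

\noindent Proof of \ref{B}: Apply \ref{upper} to $(V_K,Y_{K,S})$, and use $k(m-k)\le\lfloor m^2/4\rfloor$.
\fin

\subsection{Non-commutative towers}

When $S$ comes from a fixed base field, the error term can be made much smaller. For a finite group $P$, let $\kappa(P)$ be the proportion of
commuting pairs in $P\times P$. It equals the number of irreducible characters of $P$ divided by $|P|$.

\begin{prop}\label{relative} Let $M/K$ be a finite Galois extension with group $P$. Then
$$0\le\rho_S(M)-t_S(M)\le\tfrac14[M:\Q]\sqrt{\kappa(P)}.$$
\end{prop}
\pf The group $P$ acts on the right on $V_M$, by composition of embeddings. This action commutes with $G$ and preserves $Y_{M,S}$. Write
$1=\sum_j\varepsilon_j$ as a sum of primitive orthogonal idempotents of $\Qb[P]$. Their number is $\sum_\theta\dim\theta$, the sum being over the
irreducible representations of $P$. By the Cauchy--Schwarz inequality it is at most $|P|\sqrt{\kappa(P)}$.

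The pair $(V_M,Y_{M,S})$ is the direct sum of the algebraic pairs $(V_M\varepsilon_j,Y_{M,S}\varepsilon_j)$. Each $V_M\varepsilon_j$ is isomorphic to
$\Ind_{G_K}^G\theta$ for some irreducible $\theta$. Its multiplicities satisfy
$$\sum_\pi m_\pi^2=\dim\End_G(\Ind\theta)=\dim\Hom_{G_K}(\theta,\Ind\theta)\le[K:\Q],$$
because $\dim\Ind\theta=[K:\Q]\dim\theta$. By \ref{upper}, the difference $\rho-t$ is at most $[K:\Q]/4$ on each summand. We conclude by
\ref{toric} $(ii)$.
\fin

\noindent Proof of \ref{C} 1.\ and 2.$(i)$: The uniform group $\G$ carries the structure of a Lie algebra over $\Zp$, for which the additive and
multiplicative cosets of $\G_n$ coincide (\cite{DDMS}, chapters 4 and 9). Commuting elements have zero bracket, and the bracket is not identically
zero since $\G$ is not commutative. The commuting pairs thus lie in the zero set of a non-zero bilinear map, and have Haar measure zero. The numbers
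$\kappa(\G/\G_n)$ decrease to this measure. By \ref{relative}, $\rho_S(L_n)-t_S(L_n)=o([L_n:K])$. Together with \ref{limit}, this gives 1.

Under the hypothesis of 2.$(i)$, $L$ contains finite Galois extensions of $\Q$ with arbitrarily small $\beta$. So $\beta(L_n)\to0$. Apply
\ref{diffuse} to $L_n$ and divide by $[L_n:K]$. The real places of $K$ split in $L$, since $\G$ is torsion free, so the first inequality gives
$r_1=0$. The second shows that $t_S(L_n)/[L_n:K]$ tends to $\max(0,\delta_S-r_2)$.
\fin

\section{Commutative towers}

Let $L/K$ be a $\mathbb Z_p^d$-extension with group $\G$, written additively, and let $\varphi:G_K\to\G$ be the projection. Let $N$ be the Galois
closure of $K$ over $\Q$. For $\sigma\in\Sigma$, choose an extension $\tilde\sigma\in G$ and define
$$\varphi_\sigma:G_N\to\G,\qquad\varphi_\sigma(x)=\varphi(\tilde\sigma^{-1}x\tilde\sigma).$$
As $\G$ is commutative, this does not depend on the choice of $\tilde\sigma$.

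\begin{lem}\label{fdef} There is a smallest subfield $F\subset K$ such that $L$ is the compositum of $K$ with a $\mathbb Z_p^d$-extension of $F$. One
has $\varphi_\sigma=\varphi_{\sigma'}$ if and only if $\sigma$ and $\sigma'$ agree on $F$. \end{lem}
\pf The group $G$ acts on $\Hom(G_N,\G\otimes\Qp)$ by conjugation. The stabilizer of $\varphi|_{G_N}$ contains $G_K$, so it equals $G_F$ for a
subfield $F\subset K$. This gives the second assertion.

For a subfield $F'\subset K$, restriction identifies $\Hom(G_{F'},\G\otimes\Qp)$ with the invariants of $G_{F'}$ in $\Hom(G_N,\G\otimes\Qp)$. So
$\varphi$ extends to a homomorphism $G_{F'}\to\G\otimes\Qp$ if and only if $F\subset F'$. Such an extension exists exactly when $L$ comes from a
$\mathbb Z_p^d$-extension of $F'$.
\fin

\noindent Proof of \ref{C} 2.$(ii)$: As in \ref{relative}, the pair $(V_{L_n},Y_{L_n,S})$ is a direct sum of algebraic pairs $(V_\chi,Y_\chi)$,
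indexed by the characters $\chi$ of $\G/\G_n$, with $V_\chi=\Ind_{G_K}^G\chi$. The space $V_\chi$ has a basis $(b_\sigma)_{\sigma\in\Sigma}$ with the
following properties:

\noindent - $x\,b_\sigma\in C^\times b_{x\sigma}$ for $x\in G$, and $Y_\chi$ is spanned by the $b_\sigma$ with $\sigma\in\Sigma_S$;

\noindent - $G_N$ acts on $b_\sigma$ through the character $\chi\circ\varphi_\sigma$;

\noindent - $c\,b_\sigma=b_\sigma$ if $c\sigma=\sigma$, because the real places split in $L$.\vspace{0.1cm}

Call $\chi$ \emph{good} if $\chi\ne1$ and $\chi\circ\varphi_\sigma\ne\chi\circ\varphi_{\sigma'}$ whenever $\sigma|_F\ne\sigma'|_F$. For such a pair
$(\sigma,\sigma')$, the image of $\varphi_\sigma-\varphi_{\sigma'}$ is a non-zero, hence infinite, subgroup of $\G$ by \ref{fdef}. The proportion of
characters of $\G/\G_n$ which are trivial on a given infinite subgroup tends to $0$. So the proportion of good characters tends to $1$. Since
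$\rho(V_\chi,Y_\chi)\le\delta_S$ for all $\chi$, it suffices by \ref{limit} to show that for good $\chi$,
$$\rho(V_\chi,Y_\chi)=\max(0,\delta_S-r_1-r_2).$$
As $\chi\ne1$, we have $V_\chi^G=0$. So $r(V_\chi)=\dim V_\chi^c=r_1+r_2$, and the inequality $\ge$ follows from \ref{toric} $(i)$.

For the opposite inequality we exhibit a suitable point of $\Gr$. Choose one embedding of $F$ in each orbit of $c$, and let $H\subset\Sigma$ be the
set of all their extensions to $K$. By hypothesis, the extensions of a real embedding of $F$ are real. Hence $H$ contains exactly one element of each
orbit of $c$ in $\Sigma$, and $|H|=r_1+r_2$. Let $P_H$ be the coordinate projector of $V_\chi$ onto the span of the $b_\sigma$, $\sigma\in H$. It
maps $V_\chi^c$ isomorphically onto its own image $P_HV_\chi$.

Let $\bar G$ be the image of $G$ in $GL(V_\chi)$. Since $\chi$ is good, $P_H$ is a sum of isotypic projectors for $G_N$. It is therefore given by an
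element $\alpha\in C[\bar G]$. The isomorphism $V_\chi^c\to\alpha V_\chi$ then splits along the irreducible constituents $\pi$ of $V_\chi$. Thus
$\alpha$ has rank $\dim\pi^c=r(\pi)$ on each $\pi$.

It follows that for every invertible $\xi\in C[\bar G]$, the kernels of $\alpha\xi$ on the constituents define a point $z\in\Gr$, with
$Z_z=\ker(P_H\xi)$. The restriction of $P_H\xi$ to $Y_\chi$ is the submatrix of $\xi$ with rows $H$ and columns $\Sigma_S$. By Lemma \ref{minors}, it
has rank $\min(\delta_S,r_1+r_2)$ for $\xi$ in a non-empty Zariski open subset of $C[\bar G]$. This subset contains invertible elements. For such a
$\xi$ we get $\dim(Y_\chi\cap Z_z)=\max(0,\delta_S-r_1-r_2)$, and \ref{generic} gives the inequality $\le$.
\fin

\noindent Proof of \ref{C} 2.$(iii)$: Let $F$ be the field of definition of $\widetilde K$. The rank $d$ of $\Gal(\widetilde K/K)$ is at least
$r_2(K)+1$. As $F$ has a $\mathbb Z_p^d$-extension and satisfies Leopoldt's conjecture by \ref{generic}, we have $r_2(K)\le r_2(F)$. On the other
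hand $r_2(K)=[K:F]\,r_2(F)+a$, where $a$ is the number of complex places of $K$ above real places of $F$. Hence $a=0$, and 2.$(ii)$ applies.
\fin

\section{Applications}

\subsection{A vanishing regulator}

\begin{cor} Let $K'=\Q(\sqrt[3]2,\zeta_{24})$ and $p=433$. The field $K'$ has unit rank $11$, and $24$ places above $p$. There is a set $S'$ of
$11$ of these places such that $t_{S'}(K')=0$, although $K'$ has a $\Zp$-extension unramified outside $S'$. In particular
$\det(\log_vu_i)_{v\in S',\,1\le i\le11}=0$ for any units $u_1,\dots,u_{11}$ of $K'$.
\end{cor}
\pf We have $K'=MkR$ with $M=\Q(\sqrt[3]2,\zeta_3)$, $k=\Q(\sqrt2)$ and $R=\Q(\sqrt3)$. The prime $433$ is congruent to $1$ modulo $24$. It equals
$1^2+27\cdot4^2$, so $2$ is a cube modulo $433$ by Gauss's criterion. Thus $p$ splits completely in $K'$. Apply \ref{example} and \ref{toric} $(iv)$.
The last assertion follows from \ref{basic} $(iii)$.
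\fin

\subsection{Torsion Iwasawa modules}

\begin{cor}\label{torsion} Assume $(AI)$. Let $L/K$ be a tower of one of the following kinds:

$(i)$ $L=\widetilde K$;

$(ii)$ $L=KL'$, where $L'$ is a non-cyclotomic $\Zp$-extension, or the $\mathbb Z_p^2$-extension, of an imaginary quadratic subfield of $K$;

$(iii)$ $L$ contains $\Q(\mu_{p^\infty},a^{1/p^\infty})$ for some integer $a\ge2$;

$(iv)$ $L$ contains $\Q(E[p^\infty])$ for some elliptic curve $E/\Q$ without complex multiplication.

\noindent Then for every $S$, the module $X_S(L)$ has rank $\max(0,\delta_S-r_1-r_2)$. In particular it is torsion if and only if
$\delta_S\le r_1+r_2$.
\end{cor}
\pf Case $(i)$ is \ref{C} 2.$(iii)$. In case $(ii)$ the field of definition is the imaginary quadratic field, and \ref{C} 2.$(ii)$ applies.

In cases $(iii)$ and $(iv)$, the given subfield is Galois over $\Q$. Its group is open in $\Zp\rtimes\mathbb Z_p^\times$ by Kummer theory, or in
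$GL_2(\Zp)$ by Serre's open image theorem \cite{Se}. In both groups complex conjugation acts non-trivially on the Lie algebra, so it has infinitely
many conjugates. Neither group has a commutative open subgroup, so $\G$ is not commutative. Hence \ref{C} 2.$(i)$ applies.
\fin

\begin{rem} Case $(i)$ contains both statements of \ref{known2}, which are of course known without $(AI)$. For the pair $(K,S)$ of \ref{A} $(i)$ one
has $\delta_S=r_2=6$. The module $X_S$ then has rank $1$ over $K_\infty$, whereas under $(AI)$ it is torsion over each of the towers of
\ref{torsion}. In particular the hypothesis on real places cannot be removed from \ref{C} 2.$(ii)$, nor non-commutativity from \ref{C} 1.
\end{rem}

\section{Appendix: minors in a monomial representation}

For the regular representation of an abelian group, the following lemma is a step in Arsovski's proof of Snevily's conjecture \cite{Ar}. The same
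induction works for every transitive monomial representation.

\begin{lem}\label{minors} Let a finite group $\bar G$ act transitively on a set $\Sigma$. Suppose that it acts linearly on a $C$-vector space with
basis $(b_\sigma)_{\sigma\in\Sigma}$, in such a way that $x\,b_\sigma\in C^\times b_{x\sigma}$. Let $I,I'\subset\Sigma$. Then for $\xi$ in a non-empty
Zariski open subset of $C[\bar G]$, the submatrix of $\xi$ with rows $I$ and columns $I'$ has rank $\min(|I|,|I'|)$.
\end{lem}
\pf The condition is open, so it is enough to find one $\xi$. We may assume $|I|=|I'|$, and we argue by induction on this number. There is nothing to
prove if it is $0$.

By transitivity, choose $x\in\bar G$ such that $I'_1=I'\cap x^{-1}I$ is not empty, and put $I_1=xI'_1$. The $I\times I'$ submatrix of $x$ vanishes
outside $I_1\times I'_1$, where it is an invertible monomial matrix. By induction there is $\xi'\in C[\bar G]$ whose minor with rows $I\setminus I_1$
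and columns $I'\setminus I'_1$ is non-zero.

The $I\times I'$ minor of $\xi'+\lambda x$ is a polynomial in $\lambda$. Up to sign, its coefficient of degree $|I_1|$ is the product of the
$I_1\times I'_1$ minor of $x$ and of that minor of $\xi'$. This product is non-zero, so some $\lambda\in C$ gives the required element.
\fin

\end{document}
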